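\documentclass[11pt,reqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{mathtools,amsthm,amssymb,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\R{\mathbf{R}}
\def\C{\mathbf{C}}
\def\Z{\mathbf{Z}}
\def\K{\mathbf{K}}
\def\ii{\mathbf{i}}
\def\G{\Gamma}
\def\g{\gamma}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\Int}{int}

\title{Singular value gaps do not characterize\\ relatively Anosov subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
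\maketitle

\begin{abstract}
We show that the characterization of Anosov subgroups by the linear growth of singular value gaps fails for relatively Anosov subgroups, already for a free group with two cyclic cusps. The examples are explicit Zariski dense subgroups of $\SL_d(\Z[\ii])$, $d\ge 3$, and of $\SL_d(\Z)$, $d\ge4$. They are uniformly regular, and their limit sets contain exactly one orbit of non-antipodal pairs. We also give a negative answer, by an infinitely generated example, to a question of Douba and Tsouvalas on regular subgroups of $\SL_3(\R)$.
\end{abstract}

A theorem of Kapovich, Leeb and Porti \cite{KLP2}, reproved by Bochi, Potrie and Sambarino \cite{BPS}, says that a finitely generated group of matrices is Anosov as soon as a logarithmic gap between consecutive singular values grows linearly in the word length. The hypothesis says nothing about the position of limit flags. That these flags are pairwise \emph{antipodal} is part of the conclusion.

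Relatively Anosov subgroups, introduced by Kapovich and Leeb \cite{KL} and by Zhu \cite{Z}, are the higher rank analogues of geometrically finite Kleinian groups. Their singular value gaps grow linearly in the \emph{cusped} length; see Canary, Zhang and Zimmer \cite{CZZ} for representations of Fuchsian groups, and Zhu and Zimmer \cite{ZZ} in general. In the converse direction, Zhu \cite{Z} assumes, besides the growth of the gaps, several conditions on the peripheral subgroups, among them a uniform transversality between different cusps. In this paper we show that transversality between different cusps does not follow from the growth of the gaps, even if every cusp group is generated by one regular unipotent element.

This is related to the question, raised in \cite[\S5.5]{KLP1}, whether regular subgroups are always antipodal. Abelian counterexamples to that question are known: a lattice of translations of an affine plane is a regular subgroup of $\SL_3(\R)$, see \cite{DT}, and its limit flags all share a line. When there is room in the flag manifold, such a group can be made a free factor of a larger regular group by a theorem of Dey and Kapovich \cite{DK}. The failure of antipodality is then already visible inside one cusp. In our examples the limit set of each cusp group is a single flag, and distinct cusps have distinct flags.

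The obstacle to such an example is cancellation. If the attracting line of $b$ lies in the repelling hyperplane of $a$, then the leading term of $a^mb^n$ vanishes, and the next term may vanish along a sequence of pairs $(m,n)$. We choose $a$ and $b$ so that the first surviving term is governed by a binary form without real zeros. A ping-pong argument in which $a^mb^n$ counts as one move then shows that the cancellation costs at most half of the gap.

\medskip
We work in $\SL_d(\K)$, with flags whose dimensions form the set $\Theta$, in one of two cases:
\[
\begin{array}{lllll}
\text{Case C:}& \K=\C, & \mathcal O=\Z[\ii], & d\ge3, & \Theta=\{1,2,\dots,d-1\};\\
\text{Case R:}& \K=\R, & \mathcal O=\Z, & d\ge4, & \Theta=\{1,d-1\}.
\end{array}
\]
Let $\sigma_1\ge\dots\ge\sigma_d$ denote the singular values, and put $\alpha_k=\log(\sigma_k/\sigma_{k+1})$. The cusped length of a reduced word $\g=s_1^{n_1}\cdots s_r^{n_r}$, in which the letters $s_j$ alternate between $a$ and $b$, is
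\[
|\g|_c=\sum_{j=1}^r\log(1+|n_j|).
\]
The remaining terms are recalled in Section~\ref{sec:prelim}. We prove:

\begin{maintheorem}\label{thm:A}
In each of the two cases there are unipotent elements $a,b\in\SL_d(\mathcal O)$, each with a single Jordan block, such that $\G=\langle a,b\rangle$ has the following properties.
\begin{enumerate}[label=(\roman*)]\itemsep0em
\item $\G$ is free on $a,b$, and is Zariski dense in the real algebraic group $\SL_d(\K)$.
\item $\G$ is uniformly $\Theta$-regular, and there is a constant $C$ such that
\[
|\g|_c\le\alpha_k(\g)\le C|\g|_c\qquad\text{for all }\g\in\G,\ k\in\Theta.
\]
\item There is an equivariant homeomorphism $\xi$ from the Bowditch boundary of $\G$, relative to $\langle a\rangle$ and $\langle b\rangle$, onto the limit set of $\G$.
\item For $x\neq y$, the flags $\xi(x)$ and $\xi(y)$ fail to be antipodal if and only if $\{x,y\}$ is a translate of the pair formed by the fixed points of $a$ and $b$.
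\end{enumerate}
In particular, $\G$ is not relatively $\Theta$-Anosov for any peripheral structure.
\end{maintheorem}

The construction cannot be carried out in $\SL_3(\R)$, see Proposition~\ref{prop:sl3}. We do not decide here whether the gap condition implies the relative Anosov property for groups with cyclic cusps in $\SL_3(\R)$, or for full flags in $\SL_d(\R)$.

Douba and Tsouvalas \cite[Question 1.7]{DT} asked whether every regular Zariski dense subgroup of $\SL_3(\R)$ is virtually isomorphic to a Fuchsian group. In Theorem~\ref{thm:DT} we show that the answer is negative. That example is infinitely generated and has torsion, so it says nothing about finitely generated or torsion-free groups.

\subsubsection*{Organization of the paper}
Section~\ref{sec:prelim} contains the definitions and a lemma on products of contracting maps. In Section~\ref{sec:cancel} we introduce two unipotent one-parameter groups and measure the cancellation between them. The gap estimate is proved in Section~\ref{sec:reg}, and the boundary map is studied in Section~\ref{sec:bd}. Section~\ref{sec:concl} establishes Zariski density and completes the proof of Theorem~\ref{thm:A}. Section~\ref{sec:cons} contains a consequence for eigenvalues and the two results on $\SL_3(\R)$.

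\section{Preliminaries}\label{sec:prelim}

\subsection{Flags and regularity}
We give $\K^d$ and its exterior powers the standard inner products. For $g\in\GL_d(\K)$ with $\alpha_k(g)>0$, let $U_k(g)$ be the span of the $k$ longest axes of the image under $g$ of the unit ball. Put
\[
\gap(g)=\frac{\sigma_1(g)}{\sigma_2(g)}=\frac{\|g\|^2}{\|\wedge^2g\|}.
\]
The distance $\delta$ between two lines is the sine of their angle. We identify a $k$-plane with its Pl\"ucker line in $\wedge^k\K^d$, and so extend $\delta$ to $k$-planes. Then $\gap(\wedge^kg)=e^{\alpha_k(g)}$ and $U_1(\wedge^kg)=U_k(g)$. Taking orthogonal complements preserves $\delta$. If $\dim V=k$ and $\dim W=d-k$, then
\begin{equation}\label{eq:transv}
V\oplus W=\K^d\iff\delta(V,W^\perp)<1.
\end{equation}
We also have
\begin{equation}\label{eq:dual}
\alpha_{d-1}(g)=\alpha_1\big((g^{-1})^*\big),\qquad U_{d-1}(g)=U_1\big((g^{-1})^*\big)^\perp .
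\end{equation}

Two flags $(V_k)_{k\in\Theta}$ and $(W_k)_{k\in\Theta}$ are \emph{antipodal} if $V_k\oplus W_{d-k}=\K^d$ for every $k\in\Theta$. A subgroup $\G<\SL_d(\K)$ is \emph{$\Theta$-regular} if $\alpha_k(\g_n)\to\infty$ for every $k\in\Theta$ and every sequence $(\g_n)$ of distinct elements. Its \emph{limit set} consists of the limits of the flags $U(\g_n)=(U_k(\g_n))_{k\in\Theta}$ along such sequences. A $\Theta$-regular subgroup is \emph{uniformly} $\Theta$-regular if there is $c>0$ with $\alpha_k(\g)\ge c\log\|\g\|-c^{-1}$ for all $\g\in\G$ and $k\in\Theta$.

A relatively hyperbolic subgroup is \emph{relatively $\Theta$-Anosov} if it is $\Theta$-regular, its limit set is equivariantly homeomorphic to its Bowditch boundary, and distinct limit flags are antipodal. Such subgroups are called relatively asymptotically embedded in \cite{KL}.

If $\alpha_k(g_n)\to\infty$ and $U_k(g_n)\to V$, then every limit point of $\wedge^kg_n/\|\wedge^kg_n\|$ has rank one and image $V$. Consequently
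\begin{equation}\label{eq:equiv}
U_k(hg_n)\to hV\qquad\text{for every }h\in\GL_d(\K).
\end{equation}

\subsection{The free group and its boundary}\label{sec:free}
Let $\G=\langle a\rangle*\langle b\rangle$ be free of rank two. The factors $s_j^{n_j}$ of a reduced word are its \emph{syllables}. We may realize $\G$ as a geometrically finite Fuchsian group with two cusps by
\[
a\mapsto\begin{pmatrix}1&3\\0&1\end{pmatrix},\qquad b\mapsto\begin{pmatrix}1&0\\3&1\end{pmatrix}.
\]
The $\ell^\infty$ operator norm of a reduced word then lies between $\prod(3|n_j|-1)$ and $\prod(3|n_j|+1)$. Thus $|\g|_c$ agrees, up to multiplicative and additive constants, with the displacement of a base point in the hyperbolic plane.

The Bowditch boundary $\partial\G$ is the limit set of this Fuchsian group, and $\G\sqcup\partial\G$ is a compact metrizable space in which $\G$ is dense. We use the standard description of $\partial\G$ as the set of ends and vertices of the Bass--Serre tree of the free product.
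\begin{itemize}\itemsep0em
\item An end is a reduced word with infinitely many syllables. A sequence $(\g_n)$ converges to it if and only if, for every $r$, the first $r$ syllables of $\g_n$ are eventually those of the end.
\item A vertex is a coset $h\langle s\rangle$ with $s\in\{a,b\}$; it is the fixed point of $hsh^{-1}$. A sequence $(\g_n)$ converges to it if and only if $h^{-1}\g_n$ eventually begins with a syllable $s^{m_n}$, where $|m_n|\to\infty$.
\end{itemize}

\subsection{Products of contracting maps}
The two lemmas below are standard. Compare the appendix of \cite{BPS} and the avalanche principle of Goldstein and Schlag \cite{GS}. Let $V$ be a finite-dimensional inner product space.

\begin{lemma}\label{lem:two}
Let $g,h\in\GL(V)$. Whenever the lines in question are defined,
\[
\|gh\|\ge\|g\|\,\|h\|\cos\angle\big(U_1(g^*),U_1(h)\big),\qquad
\delta\big(U_1(gh),U_1(g)\big)\le\frac{\sigma_2(g)\|h\|}{\|gh\|}.
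\]
\end{lemma}
\begin{proof}
For the first inequality, evaluate $gh$ on a unit vector $w$ with $\|hw\|=\|h\|$. For the second, take a unit vector $w$ with $\|ghw\|=\|gh\|$. The vector $g(hw)$ spans $U_1(gh)$, and its component orthogonal to $U_1(g)$ has norm at most $\sigma_2(g)\|h\|$.
\end{proof}

\begin{definition}
A sequence $g_1,\dots,g_r$ in $\GL(V)$ is a \emph{chain} along the lines $p_0,\dots,p_r$ if, for every $j$,
\[
\gap(g_j)\ge100,\qquad\delta\big(U_1(g_j),p_{j-1}\big)\le\tfrac1{10},\qquad\delta\big(U_1(g_j^*),p_j\big)\le\tfrac1{10}.
\]
In that case $g_r^*,\dots,g_1^*$ is a chain along $p_r,\dots,p_0$, called the \emph{adjoint} chain.
\end{definition}

\begin{lemma}\label{lem:chain}
Let $g=g_1\cdots g_r$ be the product of a chain. Then:
\begin{enumerate}[label=(\roman*)]\itemsep0em
\item $\gap(g)\ge4^{1-r}\prod_j\gap(g_j)$.
\item $\delta(U_1(g),U_1(g'))\le2/\gap(g')$ for every $g'=g_1\cdots g_j$ with $1\le j\le r$.
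\item $\delta(U_1(g),p_0)\le1/5$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on $r$, the case $r=1$ being clear. Let $1\le j<r$ and write $g=g'g''$ with $g'=g_1\cdots g_j$. Apply (iii) to $g''$ and to the adjoint chain of $g'$. It shows that $U_1(g'')$ and $U_1(g'^*)$ are both within $1/5$ of $p_j$. By Lemma~\ref{lem:two},
\[
\|g\|\ge\tfrac12\|g'\|\,\|g''\|.
\]
Since $\|\wedge^2g\|\le\|\wedge^2g'\|\,\|\wedge^2g''\|$, we get $\gap(g)\ge\frac14\gap(g')\gap(g'')$, and (i) follows. The second inequality of Lemma~\ref{lem:two} gives (ii). Finally, (ii) with $j=1$ gives $\delta(U_1(g),p_0)\le\frac1{50}+\frac1{10}$.
\end{proof}

\section{Cancellation}\label{sec:cancel}

In this section, $c$, $C$ and the implied constants are positive and depend only on $d$.

\subsection{Two unipotent flows}
Put $D=d-1$. Let $e_1,\dots,e_d$ be the standard basis. Define an integer $\ell$ and a second orthonormal basis as follows:
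\[
\begin{array}{lll}
\text{Case C:}&\ell=1,&(f_1,\dots,f_d)=(\ii e_{d-1},\,e_d,\ e_{d-2},\dots,e_1);\\[2pt]
\text{Case R:}&\ell=2,&(f_1,\dots,f_d)=(e_{d-2},\,e_{d-1},\,e_d,\ e_{d-3},\dots,e_1).
\end{array}
\]
In both cases $d\ge\ell+2$, and hence $f_d=e_1$. For $0\le j\le\ell$ we have $f_{1+j}=\varepsilon_je_{d-\ell+j}$, where $\varepsilon_0=\ii$ in Case C and $\varepsilon_j=1$ otherwise.

Let $E_k$ and $F_k$ be the spans of the first $k$ vectors of the two bases. Then
\begin{equation}\label{eq:flags}
F_k\subset E_{d-\ell+k-1}\quad(0\le k\le\ell+1),\qquad F_k=E_{d-k}^\perp\quad(k>\ell).
\end{equation}
In particular,
\begin{equation}\label{eq:asym}
F_1\subset E_{d-1},\qquad E_1\not\subset F_{d-1}.
\end{equation}
So the flags $E=(E_k)_{k\in\Theta}$ and $F=(F_k)_{k\in\Theta}$ are distinct and not antipodal.

Define nilpotent maps by $Ne_j=e_{j-1}$ and $Mf_j=f_{j-1}$, where $e_0=f_0=0$. For real $x,y$ put
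\[
u(x)=\exp(xN),\qquad v(y)=\exp(yM).
\]

\begin{lemma}\label{lem:single}
Let $1\le k\le d-1$. For large $|x|$ we have $\gap(\wedge^ku(x))\ge cx^2$. As $|x|\to\infty$,
\[
U_k(u(x))\to E_k,\qquad U_k(u(x)^*)\to E_{d-k}^\perp .
\]
The same holds for $v$, with $F$ in place of $E$.
\end{lemma}
\begin{proof}
The derivation induced by $N$ on $\wedge^k\K^d$ has nonnegative entries in the standard basis, and lowers the sum of the indices by one. Hence $\wedge^ku(x)$ is a polynomial of degree $D_k=k(d-k)$. Its leading coefficient sends $e_{d-k+1}\wedge\dots\wedge e_d$ to a positive multiple of $e_1\wedge\dots\wedge e_k$, and kills the other basis vectors. This gives the two limits. The gap is
\[
\frac{\|\wedge^ku(x)\|^2}{\|\wedge^{k-1}u(x)\|\,\|\wedge^{k+1}u(x)\|},
\]
and $2D_k-D_{k-1}-D_{k+1}=2$. Finally, $v$ is conjugate to $u$ by the isometry $e_j\mapsto f_j$.
\end{proof}

\subsection{The product $u(x)v(y)$}
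For $0\le i,j\le D$ put $X_{ij}=N^{D-i}M^{D-j}$, so that
\begin{equation}\label{eq:expand}
u(x)v(y)=(xy)^D\sum_{i,j=0}^D\frac{x^{-i}y^{-j}}{(D-i)!\,(D-j)!}\,X_{ij}.
\end{equation}
Let $P$ be the orthogonal projection onto $E_1$. Its kernel is $F_{d-1}$.

\begin{lemma}\label{lem:X}
\begin{enumerate}[label=(\roman*)]\itemsep0em
\item If $i+j<\ell$, then $X_{ij}=0$.
\item If $i+j=\ell$, then $X_{ij}=\varepsilon_jP$.
\item If $i+j=\ell+1$, then $X_{ij}F_{d-1}\subset E_1$.
\item Every $X_{0j}$ has image in $E_1$, and every $X_{i0}$ vanishes on $F_{d-1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The map $M^{D-j}$ sends $F_{d-1}$ onto $F_j$, and sends $f_d$ to $f_{1+j}$. The map $N^{D-i}$ kills $E_{d-i-1}$, and sends $e_{d-i}$ to $e_1$. This gives (iv) at once. For the rest we use \eqref{eq:flags}.

If $i+j<\ell$, then $F_{j+1}\subset E_{d-\ell+j}\subset E_{d-i-1}$. If $i+j=\ell$, then $F_j\subset E_{d-i-1}$ and $f_{1+j}=\varepsilon_je_{d-i}$; recall that $f_d=e_1$. If $i+j=\ell+1$, then $F_j\subset E_{d-i}$.
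\end{proof}

The following estimate is the key to the proof.

\begin{proposition}\label{prop:pair}
If $|x|$ and $|y|$ are large enough, then $g=u(x)v(y)$ satisfies
\[
\gap(g)\ge c|xy|,\qquad\delta\big(U_1(g),E_1\big)\le\frac C{|x|},\qquad\delta\big(U_1(g^*),E_1\big)\le\frac C{|y|}.
\]
\end{proposition}
\begin{proof}
Put $\mu=\min(|x|,|y|)$. By \eqref{eq:expand} and Lemma~\ref{lem:X},
\[
g=(xy)^D\Big(q(1/x,1/y)\,P+O(\mu^{-\ell-1})\Big),
\]
where
\[
q(s,t)=\frac{\ii s+t}{D!\,(D-1)!}\quad\text{in Case C},\qquad
q(s,t)=\frac{s^2+\frac D{D-1}st+t^2}{D!\,(D-2)!}\quad\text{in Case R}.
\]
In Case R we have $D/(D-1)\le3/2<2$. So in both cases $q$ is a form of degree $\ell$ with no zero in $\R^2\setminus\{0\}$. Therefore $|q(1/x,1/y)|\ge c\mu^{-\ell}$, and for large $\mu$,
\begin{equation}\label{eq:norm}
\|g\|\ge c\,|xy|^D\mu^{-\ell}.
\end{equation}

Let $Q=1-P$. By Lemma~\ref{lem:X}, only the terms with $i\ge1$ and $i+j>\ell$ contribute to $Qg$. Likewise, only those with $j\ge1$ and $i+j>\ell$ contribute to $gQ$. Hence
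\[
\|Qg\|\le C|xy|^D\mu^{-\ell}|x|^{-1},\qquad\|gQ\|\le C|xy|^D\mu^{-\ell}|y|^{-1}.
\]
We have $\delta(U_1(g),E_1)\le\|Qg\|/\|g\|$ and $\delta(U_1(g^*),E_1)\le\|gQ\|/\|g\|$. Together with \eqref{eq:norm}, this proves the two distance estimates.

It remains to bound $\wedge^2g$. Regard the entries of $g$ in the standard basis as polynomials in $x,y$. By Lemma~\ref{lem:X}(i)--(iii), their total degrees are at most
\begin{itemize}\itemsep0em
\item $2D-\ell$ for the upper left entry;
\item $2D-\ell-1$ for the other entries of the first row and of the first column;
\item $2D-\ell-2$ for all remaining entries.
\end{itemize}
So every $2\times2$ minor has total degree at most $4D-2\ell-2$. On the other hand, $\wedge^2g=\wedge^2u(x)\cdot\wedge^2v(y)$ has degree at most $2(d-2)=2D-2$ in each variable separately. Estimating each monomial, we obtain
\[
\|\wedge^2g\|\le C|xy|^{2D-2}\mu^{-(2\ell-2)}.
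\]
With \eqref{eq:norm}, this gives $\gap(g)\ge c|xy|^2\mu^{-2}\ge c|xy|$.
\end{proof}\section{Regularity}\label{sec:reg}

Fix a positive multiple $T$ of $D!$ so large that the following hold for all $|x|,|y|\ge T$.
\begin{itemize}\itemsep0em
\item In Lemma~\ref{lem:single}, the gaps are at least $200|x|/T$, and the planes are within $1/10$ of their limits.
\item Proposition~\ref{prop:pair} applies, the gap is at least $400|xy|/T^2$, and both distances are at most $1/10$.
\end{itemize}
We define
\[
a=u(T),\qquad b=v(T).
\]
These matrices lie in $\SL_d(\mathcal O)$, and each has a single Jordan block. We use the same symbol for a reduced word in $a,b$ and for its value.

For $k\in\Theta$, cut each nonempty reduced word into \emph{$k$-blocks} as follows.
\begin{itemize}\itemsep0em
\item For $k=1$, cut wherever a power of $b$ is followed by a power of $a$.
\item For $k=d-1$, cut wherever a power of $a$ is followed by a power of $b$.
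\item For $2\le k\le d-2$, which occurs only in Case C, cut between any two syllables.
\end{itemize}
Each block has one or two syllables.

\begin{proposition}[Regularity]\label{prop:reg}
Let $k\in\Theta$ and let $\g$ be a nonempty reduced word.
\begin{enumerate}[label=(\roman*)]\itemsep0em
\item $\alpha_k(\g)\ge|\g|_c$.
\item If $\g'$ is the product of the first few $k$-blocks of $\g$, then $\delta(U_k(\g),U_k(\g'))\le2e^{-|\g'|_c}$.
\item $U_k(\g)$ is within $1/5$ of $E_k$ if $\g$ begins with a power of $a$, and within $1/5$ of $F_k$ otherwise.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\beta_1,\dots,\beta_r$ be the $k$-blocks of $\g$. In each case we associate a chain $g_1,\dots,g_r$ to them.

\smallskip\noindent\emph{Case 1: $k=1$.} Put $g_j=\beta_j$. Every block has the form $a^mb^n$, except that the first may be $b^n$ and the last may be $a^m$. Up to an error of $1/10$, the pair $(U_1(g_j),U_1(g_j^*))$ is
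\[
(F_1,E_1)\text{ for }b^n,\qquad(E_1,E_1)\text{ for }a^mb^n,\qquad(E_1,E_{d-1}^\perp)\text{ for }a^m.
\]
Here we used $F_{d-1}^\perp=E_1$. So we have a chain with $p_1=\dots=p_{r-1}=E_1$. The line $p_0$ is $E_1$ or $F_1$, according as $\g$ begins with a power of $a$ or of $b$. The line $p_r$ is $E_{d-1}^\perp$ or $F_{d-1}^\perp$, according as $\g$ ends with a power of $a$ or of $b$.

\smallskip\noindent\emph{Case 2: $k=d-1$.} The $1$-blocks of $\g^{-1}$ are $\beta_r^{-1},\dots,\beta_1^{-1}$. By Case 1 they form a chain. We take its adjoint chain $g_j=(\beta_j^{-1})^*$, and translate the conclusions by \eqref{eq:dual}.

\smallskip\noindent\emph{Case 3: $2\le k\le d-2$.} Put $g_j=\wedge^k\beta_j$. Since $\ell=1$, \eqref{eq:flags} gives $E_{d-k}^\perp=F_k$ and $F_{d-k}^\perp=E_k$. So we have a chain along lines alternating between $E_k$ and $F_k$.

\smallskip
In all cases, the choice of $T$ and the inequality $2|n|\ge1+|n|$ give $\gap(g_j)\ge100\,e^{|\beta_j|_c}$. The three assertions now follow from the three parts of Lemma~\ref{lem:chain}.
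\end{proof}

\begin{corollary}\label{cor:reg}
The group $\G=\langle a,b\rangle$ is free on $a,b$, and satisfies Theorem~\ref{thm:A}(ii).
\end{corollary}
\begin{proof}
By Proposition~\ref{prop:reg}(i), no nonempty reduced word is the identity. Only finitely many words have cusped length below a given bound, so $\G$ is $\Theta$-regular. The entries of $a^n$ and $b^n$ are polynomials in $n$. Hence $\log\|\g^{\pm1}\|\le C'|\g|_c$ for some constant $C'$. This gives uniform regularity, and also
\[
\alpha_k(\g)\le\log\|\g\|+\log\|\g^{-1}\|\le2C'|\g|_c.\qedhere
\]
\end{proof}

\section{The boundary map}\label{sec:bd}

\subsection{Construction of $\xi$}

\begin{proposition}\label{prop:conv}
For each $x\in\partial\G$ there is a flag $\xi(x)$ such that $U(\g_n)\to\xi(x)$ whenever $\g_n\to x$. Moreover, $\xi(h\langle a\rangle)=hE$ and $\xi(h\langle b\rangle)=hF$ for all $h\in\G$.
\end{proposition}
\begin{proof}
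Fix $k\in\Theta$. Suppose first that $x$ is an end. Two words with the same first $r\ge3$ syllables have a common initial product of $k$-blocks with at least $r-2$ syllables. By Proposition~\ref{prop:reg}(ii), their planes $U_k$ are at distance at most $4\cdot2^{2-r}$. So $U_k(\g_n)$ converges, and its limit depends only on $x$.

Suppose next that $x=\langle a\rangle$ or $x=\langle b\rangle$. Let $\beta_n$ be the first $k$-block of $\g_n$. Its first exponent tends to infinity in absolute value, so $\delta(U_k(\g_n),U_k(\beta_n))\to0$. It is enough to show that $U_k(\beta_n)$ tends to $E_k$ or $F_k$, respectively. For blocks with one syllable, this is Lemma~\ref{lem:single}. For the $1$-blocks $a^mb^{m'}$, Proposition~\ref{prop:pair} gives
\[
\delta\big(U_1(a^mb^{m'}),E_1\big)\le C/|m|.
\]
For the $(d-1)$-blocks $b^ma^{m'}$, the same proposition and \eqref{eq:dual} give
\[
\delta\big(U_{d-1}(b^ma^{m'}),F_{d-1}\big)=\delta\big(U_1((a^{-m'}b^{-m})^*),E_1\big)\le C/|m|.
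\]
The case of an arbitrary vertex follows from \eqref{eq:equiv}.
\end{proof}

The map $\xi$ is equivariant by \eqref{eq:equiv}. To see that it is continuous, let $x_n\to x$ in $\partial\G$. Choose $\g_n\in\G$ within $1/n$ of $x_n$, with $U(\g_n)$ within $1/n$ of $\xi(x_n)$. Then $\g_n\to x$, and so $\xi(x_n)\to\xi(x)$. Finally, every sequence of distinct elements of $\G$ has a subsequence converging to a point of $\partial\G$. Hence the image of $\xi$ is the limit set.

\subsection{Antipodal pairs}
Every edge of the Bass--Serre tree joins $h\langle a\rangle$ to $h\langle b\rangle$ for some $h\in\G$. We orient it from the former to the latter.

\begin{lemma}\label{lem:edge}
Let $x,y\in\partial\G$. Suppose that the path from $x$ to $y$ in the tree crosses some edge in the positive direction. Then $\xi_k(x)\oplus\xi_{d-k}(y)=\K^d$ for every $k\in\Theta\setminus\{d-1\}$.
\end{lemma}
\begin{proof}
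By equivariance, we may assume that the edge goes from $\langle a\rangle$ to $\langle b\rangle$. Then $x$ is a limit of words beginning with a power of $a$, and $y$ is a limit of words beginning with a power of $b$. By Proposition~\ref{prop:reg}(iii),
\[
\delta(\xi_k(x),E_k)\le\tfrac15,\qquad\delta(\xi_{d-k}(y),F_{d-k})\le\tfrac15 .
\]
For the given values of $k$ we have $d-k>\ell$, so $F_{d-k}^\perp=E_k$. Therefore $\delta(\xi_k(x),\xi_{d-k}(y)^\perp)\le2/5$, and \eqref{eq:transv} applies.
\end{proof}

\begin{proposition}\label{prop:antip}
The map $\xi$ is injective. For $x\ne y$, the flags $\xi(x)$ and $\xi(y)$ fail to be antipodal if and only if $x$ and $y$ are adjacent vertices.
\end{proposition}
\begin{proof}
If $x$ and $y$ are adjacent vertices, then $\{\xi(x),\xi(y)\}=\{hE,hF\}$ for some $h\in\G$. These flags are distinct and not antipodal, by \eqref{eq:asym}.

Otherwise, the path from $x$ to $y$ contains two consecutive edges, and it crosses them in opposite directions. So Lemma~\ref{lem:edge} applies to both $(x,y)$ and $(y,x)$. The first application gives all the conditions of antipodality except the one with $k=d-1$. The second application, with $k=1$, gives that one. Antipodal flags are distinct.
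\end{proof}

\section{Conclusion of the proof of Theorem \ref*{thm:A}}\label{sec:concl}

It remains to prove Zariski density. We use the following classical classification; see \cite[Theorem 11.6]{Katz}.
\begin{quote}
Let $\mathfrak g\subset\mathfrak{sl}_d(\C)$ be a complex semisimple subalgebra which acts irreducibly and contains a nilpotent element with a single Jordan block. Then $\mathfrak g$ is $\mathfrak{sl}_d$, $\mathfrak{sp}_d$, $\mathfrak{so}_d$, an irreducible copy of $\mathfrak{sl}_2$, or, for $d=7$, $\mathfrak g_2$.
\end{quote}
Each of these, other than $\mathfrak{sl}_d$, preserves a nondegenerate symmetric or alternating form.

\begin{proposition}\label{prop:dense}
$\G$ is Zariski dense in the real algebraic group $\SL_d(\K)$.
\end{proposition}
\begin{proof}
Let $\mathfrak h$ be the Lie algebra of the real Zariski closure of $\G$. It contains $N$ and $M$. Let $\mathfrak g$ be its complex span in $\mathfrak{sl}_d(\C)$.

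We first show that $\mathfrak h$ preserves no nondegenerate symmetric, alternating or Hermitian form on $\C^d$. With respect to such a form, the image of $N$ would be the orthogonal complement of its kernel, and likewise for $M$. Thus the complexified relations $F_1\subset E_{d-1}$ and $E_1\subset F_{d-1}$ would both say that $e_1$ and $f_1$ are orthogonal. This contradicts \eqref{eq:asym}.

Every nonzero $N$-invariant subspace of $\C^d$ contains $e_1=f_d$, which is a cyclic vector for $M$. So $\mathfrak g$ is irreducible. Being traceless, it is semisimple. By the classification, $\mathfrak g=\mathfrak{sl}_d(\C)$. This settles Case R.

In Case C, the intersection $\mathfrak h\cap\ii\mathfrak h$ is an ideal of $\mathfrak g$. So either $\mathfrak h=\mathfrak g$, or $\mathfrak h$ is a real form of $\mathfrak g$. A real form of $\mathfrak{sl}_d(\C)$ preserves a nondegenerate Hermitian form or commutes with an invertible antilinear map $J$. The first option was excluded above. In the second, $J$ would commute with both $X_{01}=P$ and $X_{10}=\ii P$, which is impossible.
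\end{proof}

Parts (i) and (ii) of Theorem~\ref{thm:A} follow from Corollary~\ref{cor:reg} and Proposition~\ref{prop:dense}. By Section~\ref{sec:bd}, $\xi$ is a continuous equivariant bijection from the compact space $\partial\G$ onto the limit set, which gives (iii). Part (iv) is Proposition~\ref{prop:antip}. The limit set does not depend on a peripheral structure, and it contains two distinct flags which are not antipodal. This proves the last assertion.\qed

\section{Consequences and complements}\label{sec:cons}

\subsection{Eigenvalue gaps}
Kassel and Potrie \cite{KP} characterized Anosov representations of hyperbolic groups by the growth of eigenvalue gaps. The groups of Theorem~\ref{thm:A} satisfy the cusped form of their condition as well. Let $\lambda_1\ge\dots\ge\lambda_d$ denote the moduli of the eigenvalues.

\begin{corollary}
Let $\G$ be as in Theorem~\ref{thm:A}. If the reduced word $\g$ has an even number of syllables, then
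\[
|\g|_c\le\log\frac{\lambda_k(\g)}{\lambda_{k+1}(\g)}\le C|\g|_c\qquad\text{for all }k\in\Theta.
\]
Every element of $\G$ is conjugate to such a word or to a power of $a$ or $b$.
\end{corollary}
\begin{proof}
We have $|\g^n|_c=n|\g|_c$ for $n\ge1$, and $\alpha_k(\g^n)/n\to\log(\lambda_k(\g)/\lambda_{k+1}(\g))$. The last sentence is cyclic reduction in a free product.
\end{proof}

\subsection{An obstruction in $\SL_3(\R)$}
In $\SL_3(\R)$, the position \eqref{eq:asym} forces the form $q$ to be real and linear, so it has a real zero. This destroys regularity. In the rest of the paper, $\Theta=\{1,2\}$.

\begin{proposition}\label{prop:sl3}
Let $a=\exp N$ and $b=\exp M$ be unipotent elements of $\SL_3(\R)$, each with a single Jordan block. Suppose that their fixed flags $E$ and $F$ satisfy $F_1\subset E_2$ and $E_1\not\subset F_2$. Then $\langle a,b\rangle$ is not regular.
\end{proposition}
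\begin{proof}
The hypotheses give $N^2M^2=0$ and $M^2N^2\ne0$. They also give $E_1\ne F_1$ and $E_2\ne F_2$. Hence $NM^2$ and $N^2M$ are nonzero maps with image $E_1$ and kernel $F_2$, so $NM^2=\kappa N^2M$ for a real $\kappa\ne0$.

Let $n\to\infty$, let $m$ be an integer nearest to $-\kappa n$, and put $g_n=a^mb^n$. Then
\[
g_n=\tfrac12mn(m+\kappa n)N^2M+O(n^2)=O(n^2),\qquad g_n^{-1}=\tfrac14m^2n^2M^2N^2+O(n^3).
\]
So $\|g_n^{-1}\|\to\infty$, while $\gap(g_n)=\|g_n\|^2/\|g_n^{-1}\|$ stays bounded.
\end{proof}

\subsection{A regular subgroup which is not virtually Fuchsian}
We use the following result of Dey and Kapovich \cite[\S\S2--3]{DK}, which we state for $\SL_3(\R)$.
\begin{quote}
Let $\G_A$ and $\G_B$ be regular subgroups. Let $A$ and $B$ be compact sets of flags with nonempty interiors, such that every flag of $A$ is antipodal to every flag of $B$. If the nontrivial elements of $\G_A$ map $B$ into $\Int A$, and those of $\G_B$ map $A$ into $\Int B$, then $\langle\G_A,\G_B\rangle$ is regular and is the free product $\G_A*\G_B$.
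\end{quote}
We also use the standard contraction property, see \cite[\S1.5]{DK}. Suppose that both gaps of $g_n$ tend to infinity and that $U(g_n^{\pm1})\to\zeta_\pm$. Then $g_n\to\zeta_+$ uniformly on compact sets of flags antipodal to $\zeta_-$.

\begin{maintheorem}\label{thm:DT}
There is a regular Zariski dense subgroup $\Delta<\SL_3(\R)$ such that no subgroup of finite index in $\Delta$ has a homomorphism to $\PGL_2(\R)$ with finite kernel.
\end{maintheorem}
\begin{proof}
\emph{The first factor.} In the hyperbolic plane, choose pairwise disjoint closed half-planes $Y_1,Y_2,\dots$. For $n\ge2$, let $\bar r_n$ be a rotation of order $n$ about a point of $Y_n$ from which the complement of $Y_n$ is seen at an angle smaller than $2\pi/n$. The nontrivial powers of $\bar r_n$ send that complement into $Y_n$. By ping-pong, the $\bar r_n$ generate their free product $\bar H$, and every nontrivial element of $\bar H$ moves $Y_1$ off itself. So $\bar H$ is discrete, and its limit set $L$ is not all of $\mathbf P^1(\R)$.

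Let $H$ be the preimage of $\bar H$ in $\SL_2(\R)$, placed in the upper left corner of $\SL_3(\R)$. Its elements have singular values $(\sigma,1,\sigma^{-1})$, so $H$ is regular. Its limit set $\Lambda$ consists of the flags $(x,x\oplus\R e_3)$ with $x\in L$. The open set $\Omega$ of flags antipodal to all of $\Lambda$ is nonempty, since it contains $(y,y\oplus\R e_3)$ for $y\notin L$.

\smallskip\noindent\emph{The sets $A$ and $B$.} Let $h\in H$ be nontrivial. There are a line $p$ with $hp\ne p$, and a plane through $p$ containing neither $hp$ nor $h^{-1}p$. The resulting flag is antipodal to its image under $h$. So the flags without this property form a proper algebraic subset. By Baire's theorem, some $\zeta\in\Omega$ is antipodal to $h\zeta$ for all nontrivial $h\in H$.

Let $B_0\subset\Omega$ be a compact neighborhood of $\zeta$. By the contraction property, every neighborhood of $\Lambda$ contains $hB_0$ for all but finitely many $h\in H$. In particular, the set $\Lambda\cup\{h\zeta:h\ne1\}$ is compact, and all its flags are antipodal to $\zeta$. Choose a compact neighborhood $A$ of this set and a compact neighborhood $B\subset B_0$ of $\zeta$ which are antipodal to each other. Then $hB\subset\Int A$ for all but finitely many $h$. After shrinking $B$, this holds for all $h\ne1$.

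\smallskip\noindent\emph{The second factor.} Let $g$ have eigenvalues $6,\frac12,\frac13$, with attracting and repelling flags in $\Int B$. Let $Z$ be a nonzero element of the upper left $\mathfrak{sl}_2(\R)$. After perturbing the eigenbasis of $g$, we may assume that all off-diagonal entries of $Z$ in this basis are nonzero. For large $m$, all nontrivial powers of $g^m$ send $A$ into $\Int B$. Hence $\Delta=\langle H,g^m\rangle$ is regular.

The Zariski closure of $\Delta$ contains $\SL_2(\R)$, which is the Zariski closure of $H$. It also contains the maximal torus through $g$, because $2$ and $3$ are multiplicatively independent. So its Lie algebra contains each root component of $Z$ with respect to this torus. It follows that $\Delta$ is Zariski dense.

\smallskip\noindent\emph{Subgroups of finite index.} Let $s=\operatorname{diag}(-1,-1,1)$. The preimage of $\langle\bar r_n\rangle$ in $H$ is cyclic of order $2n$, and a generator $r_n$ satisfies $r_n^n=s$. Let $\Delta'<\Delta$ have index $j$, and take $n=(j+1)!$. Then $\Delta'$ contains the $n$-th power of every element of $\Delta$. In particular $s\in\Delta'$.

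The group $\Delta'$ is Zariski dense, so its finite normal subgroups are central in $\SL_3(\R)$, and hence trivial. A homomorphism $\Delta'\to\PGL_2(\R)$ with finite kernel would therefore be injective. But $s$ commutes with $\Delta'\cap H$, which contains a nonabelian free group, whereas every nontrivial element of $\PGL_2(\R)$ has a virtually abelian centralizer.
\end{proof}

\end{document}
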